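\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bfseries}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother

\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf A Coupling Proof of the\\ Gapeev-Shiryaev Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

According to the Gapeev-Shiryaev conjecture, the optimal stopping
boundaries in sequential testing and quickest detection for a
diffusion process are monotone whenever its signal-to-noise ratio is.
Ernst and Peskir proved this for testing under a pathwise uniqueness
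hypothesis, and for detection under analytic coefficients, the latter
by a maximum principle for hypoelliptic equations. We give one short
proof of both results that needs neither hypothesis: continuous
coefficients suffice. An observer who starts where the signal is
stronger can add noise to the data so as to reproduce, in real time,
the data of an observer who starts where it is weaker. The first
observer therefore has the smaller Bayes risk and the larger
continuation set.

\par}

\section{Introduction}

According to the Gapeev-Shiryaev (GS) conjecture, a monotone
signal-to-noise ratio leads to monotone optimal stopping boundaries in
two Bayesian problems for a diffusion process: (i) sequential testing
of two hypotheses about its drift \cite{GS-1} and (ii) quickest
detection of a change in its drift \cite{GS-2}. Both problems are
two-dimensional when the ratio is not constant, and monotonicity of
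the boundaries is a key step towards solving them (see \cite{JP-1} and
\cite{JP-2} for Bessel processes). Our aim is to derive the conjecture
in both settings from a single coupling.

The conjecture was settled by Ernst and Peskir \cite{EP}. For (i) they
use a time change, related to the one in \cite{AJO}, and assume
pathwise uniqueness for the time-changed equation
\cite[Theorem 2]{EP}. For (ii) the drift of the posterior odds process
defeats this method. There they assume analytic coefficients and find
the sign of a derivative of the value function from the free-boundary
problem \cite[Theorem 6]{EP}. This involves H\"ormander's condition,
smooth fit, a stochastic maximum principle, localisation by
reflection, and a perturbation that removes trap curves. We know of no
other proof of (ii).

The proof below uses no regularity of the value function and no
equation for the posterior odds. We run two copies $X$ and $Y$ of the
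observed process, with $Y$ starting where the signal is stronger. The
correlation of their driving Brownian motions is the quotient of their
current signal-to-noise ratios, and the copies move together once they
meet. With this choice the likelihood ratio of $Y$ changes the drifts
of both copies correctly. A decision rule based on $X$ is then a
randomised rule based on $Y$, and randomisation cannot lower a Bayes
risk.

The ingredients have a long history. Comparing experiments by adding
noise goes back to Blackwell \cite{Bl}. The closest earlier argument
is that of Ekstr\"om and Vaicenavicius \cite[Theorem 3.1]{EV}, who add
independent Brownian noise to show that the risk in Wiener disorder
detection increases with a deterministic noise level. Joining two
paths when they meet is Doeblin's coupling (see \cite{Li}), which also
appears in the proof of \cite[Theorem 2]{EP}. The removal of
randomisation from a stopping time is standard (see
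\cite[Section 4.1]{ABZ}), and we include the few lines it takes. What
we add is the state-dependent choice of noise, which turns a
comparison of noise levels into a comparison of initial points.

Section 2 puts the two problems in a common form. The conjecture is
stated and proved in Section 3 (Theorem 2). The result contains
Theorems 2 and 6 of \cite{EP}, as well as the smooth non-analytic
cases left aside in \cite[Remark 7]{EP}. Other priors, losses and
state spaces are discussed in Remark 3.

\section{Testing and detection: Problem formulation}

This section describes the model of \cite[Sections 2 and 4]{EP} and
lists the textbook facts on which the proof relies. The words
increasing and decreasing are meant in the weak sense.

\vspace{6pt}

1.\ Let $\mu_0$, $\mu_1$ and $\sigma>0$ be continuous functions on
$\R$ such that $\mu_1-\mu_0$ has no zeros. The \emph{signal-to-noise
ratio}
\begin{equation} \label{rho}
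\rho = \frac{\mu_1-\mu_0}{\sigma}
\end{equation}
is then continuous and of constant sign. If the drift switches from
$\mu_0$ to $\mu_1$ at time $s \in [0,\infty]$, the observed process
solves
\begin{equation} \label{sde}
dX_t = \mu_0(X_t)\, dt + \sigma(X_t) \big[ I(t \ge s)\, \rho(X_t)\, dt
+ dB_t \big]
\end{equation}
with $X_0=x \in \R$, where $B$ is a standard Brownian motion. As in
\cite{EP}, it is part of the model that $X$ stays in $\R$ at all
times, that is, there is no explosion under either drift. We write
$(\cF_t^X)_{t \ge 0}$ for the natural filtration of $X$.

\vspace{6pt}

2.\ We shall use three classical facts.

\begin{itemize}
\item[(A)] \emph{Existence.} A stochastic differential equation in
$\R^n$ with continuous coefficients has a weak solution up to its
explosion time \cite[Theorem IV.2.3]{IW}.

\item[(B)] \emph{Uniqueness in law.} All weak solutions of \eqref{sde}
started at $x$ have the same law $\PP_x^s$. (For $s=0$ and $s=\infty$
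see \cite[Theorem 5.5.15]{KS}; for other $s$ condition at time $s$.) A
solution given only up to a stopping time can be continued, on an
enlarged space, to a solution for all times \cite[Section 6.1]{SV}, so
uniqueness holds on bounded time intervals too. For $s=\infty$,
uniqueness implies that a solution is a Markov process with respect to
the whole filtration of the space that carries it
\cite[Theorem 4.4.2]{EK}.

\item[(C)] \emph{Likelihood ratio.} On $\cF_t^X$ the density of
$\PP_x^s$ with respect to $\PP_x^\infty$ is
\begin{equation} \label{lr}
L_t^s(X) = \exp \Big( \int_{s \wedge t}^t \rho(X_r)\, dB_r
- \frac12 \int_{s \wedge t}^t \rho^2(X_r)\, dr \Big)
\end{equation}
where $dB_r = (dX_r - \mu_0(X_r)\, dr)/\sigma(X_r)$. Indeed,
Girsanov's theorem and (B) give this on the event that $X$ has not
left $(-n,n)$ by time $t$, and we may let $n \to \infty$ as there is
no explosion. In particular $\EE_x^\infty L_t^s(X)=1$.
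\end{itemize}

3.\ The switching time is an unobservable random variable $\theta$,
independent of $B$, with a prior law $\nu$ on $[0,\infty]$. A
\emph{rule} of $X$ is a pair $(\tau,d)$ consisting of a stopping time
$\tau$ of $(\cF_t^X)_{t \ge 0}$ and an $\cF_\tau^X$-measurable
decision $d \in \{0,1\}$. Its \emph{risk} under a loss function
$\ell \ge 0$ is
\begin{equation} \label{risk}
R_x(\tau,d) = \int_{[0,\infty]} \EE_x^s \big[ \ell(s,\tau,d) \big]\,
\nu(ds)\, .
\end{equation}
Let $\pi \in [0,1]$ and $a,b,c,\lambda>0$. In \emph{sequential
testing} the drift is either $\mu_1$ or $\mu_0$ throughout, and
\begin{equation} \label{test}
\nu = \pi \delta_0 + (1-\pi)\, \delta_\infty\, , \quad
\ell(s,t,i) = t + a\, I(s=0,\, i=0) + b\, I(s=\infty,\, i=1)\, .
\end{equation}
In \emph{quickest detection} the decision $d$ plays no role, and
\begin{equation} \label{detect}
\nu = \pi \delta_0 + (1-\pi)\, \mathrm{Exp}(\lambda)\, , \quad
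\ell(s,t,i) = I(t<s) + c\, (t-s)^+ .
\end{equation}
In either case the value function is
\begin{equation} \label{value}
V(\pi,x) = \inf_{(\tau,d)} R_x(\tau,d)\, .
\end{equation}

\vspace{6pt}

4.\ Call a stopping time, or a rule that uses it, \emph{simple} if it
takes finitely many values in $[0,\infty)$. The infimum in
\eqref{value} may be restricted to simple rules. To see this, take a
rule $(\tau,d)$ of finite risk, so that $\tau<\infty$ almost surely,
and set
\begin{equation} \label{simple}
\tau_n = n \wedge 2^{-n} \big( \lfloor 2^n \tau \rfloor + 1 \big)\, ,
\qquad d_n = d\, I(\tau<n)\, .
\end{equation}
This is a simple rule. On $\{\tau<n\}$ we have $\tau < \tau_n \le \tau
+ 2^{-n}$ and $d_n=d$, while on $\{\tau \ge n\}$ we have $\tau_n \le
\tau$. In both problems the loss thus grows by at most $K(2^{-n} +
I(\tau \ge n))$ with $K = \max(1,a,b,c)$. Hence $\limsup_n
R_x(\tau_n,d_n) \le R_x(\tau,d)$.

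\section{Testing and detection: Proof of the GS conjecture}

We first define the boundaries and state the conjecture. The proof
then treats both problems at once.

\vspace{6pt}

1.\ The least risk of stopping at once is $M(\pi) = a\pi \wedge
b(1-\pi)$ in \eqref{test} and $M(\pi) = 1-\pi$ in \eqref{detect}. It
does not depend on $x$, and $V(\pi,x) \le M(\pi)$. In terms of the
odds $\varphi = \pi/(1-\pi)$, the section of the stopping set at $x$
is
\begin{equation} \label{D}
D_x = \big\{\, \varphi \in [0,\infty) \;\big\vert\;
V \big( \tfrac{\varphi}{1+\varphi}, x \big) =
M \big( \tfrac{\varphi}{1+\varphi} \big) \big\}\, .
\end{equation}
(In \cite{EP} the same sets are written using a rescaled value
function $\hat V$, where $V = (1-\pi) \hat V$ for testing and $V =
(1-\pi)(1+c \hat V)$ for detection.)

\vspace{6pt}

2.\ The optimal stopping boundaries in sequential testing are
\begin{equation} \label{b01}
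b_0(x) = \sup \big( D_x \cap [0,b/a) \big)\, , \qquad
b_1(x) = \inf \big( D_x \cap (b/a,\infty) \big)
\end{equation}
and the optimal stopping boundary in quickest detection is
\begin{equation} \label{bstar}
b_*(x) = \inf D_x
\end{equation}
with $\inf \emptyset = \infty$.

\vspace{12pt}

\textbf{Remark 1 (The GS conjecture).} We have $|\rho|=\rho$ when
$\mu_1>\mu_0$ and $|\rho|=-\rho$ when $\mu_1<\mu_0$. All the cases
listed in \cite[(3.11) and (5.8)]{EP} are therefore covered by the
following statement:
\begin{align} \label{GS}
&\textit{If $|\rho|$ is increasing/decreasing, then $b_0$ is
decreasing/increasing,} \\[-2pt] \notag
&\textit{while $b_1$ and $b_*$ are increasing/decreasing.}
\end{align}

\vspace{6pt}

\textbf{Theorem 2.} \emph{In both problems of Section 2, if $|\rho|$
is increasing/decreasing, then $x \mapsto V(\pi,x)$ is
decreasing/increasing for every $\pi \in [0,1]$. Consequently the GS
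conjecture \eqref{GS} holds.}

\vspace{12pt}

\textbf{Proof.} Fix $x<y$ if $|\rho|$ is increasing, and $x>y$ if
$|\rho|$ is decreasing. We show that
\begin{equation} \label{goal}
V(\pi,y) \le V(\pi,x)
\end{equation}
for every $\pi$. As $V(\pi,x) \le M(\pi)$, this gives $D_y \subseteq
D_x$. Hence $b_0(y) \le b_0(x)$, $b_1(y) \ge b_1(x)$ and $b_*(y) \ge
b_*(x)$, which is \eqref{GS}.

\vspace{6pt}

1.\ \emph{Coupling}. Define continuous functions $\alpha, \beta : \R^2
\to [0,1]$ by
\begin{equation} \label{alpha}
\alpha(u,v) = 1 \wedge \frac{\rho(u)}{\rho(v)}\, , \qquad
\beta = \sqrt{1-\alpha^2}
\end{equation}
and consider the system
\begin{align} \label{Y}
&dY_t = \mu_0(Y_t)\, dt + \sigma(Y_t)\, dB_t \\[3pt] \label{X}
&dX_t = \mu_0(X_t)\, dt + \sigma(X_t) \big[ \alpha(X_t,Y_t)\, dB_t +
\beta(X_t,Y_t)\, dW_t \big]
\end{align}
with $(X_0,Y_0)=(x,y)$, where $(B,W)$ is a standard planar Brownian
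motion. By (A) it has a weak solution up to explosion, on some
filtered space $(\Omega,\cG,(\cG_t)_{t \ge 0},\PP)$.

Since $\alpha^2+\beta^2=1$, L\'evy's theorem shows that each
coordinate solves \eqref{sde} with $s=\infty$ up to the exit time
$T_n$ of the pair from $(-n,n)^2$. Continuing each coordinate beyond
$T_n$ as in (B), we get
\[
\PP(T_n \le t) \le \PP_x^\infty \big( \max_{r \le t} |X_r| \ge n \big)
+ \PP_y^\infty \big( \max_{r \le t} |X_r| \ge n \big) \to 0
\]
as $n \to \infty$. So the pair does not explode, and $X$ and $Y$ have
the laws $\PP_x^\infty$ and $\PP_y^\infty$.

Now redefine $X$ to be equal to $Y$ from their first meeting time
onwards. The new pair still solves \eqref{Y}--\eqref{X}, because
$\alpha=1$ and $\beta=0$ on the diagonal. Its coordinates never cross,
so the monotonicity of $|\rho|$ gives $|\rho(X_t)| \le |\rho(Y_t)|$.
By \eqref{alpha} this means that
\begin{equation} \label{key}
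\alpha(X_t,Y_t)\, \rho(Y_t) = \rho(X_t) \quad \text{for all } t \ge 0\, .
\end{equation}

\vspace{6pt}

2.\ \emph{Change of measure}. Let $L_t^s = L_t^s(Y)$ be the likelihood
ratio \eqref{lr} computed from $Y$. For each $s \in [0,\infty]$ it is
a positive $(\cG_t)$-local martingale with mean one by (C), hence a
martingale. Fix $N>0$ and set $d\QQ^s = L_N^s\, d\PP$. By Girsanov's
theorem, $(B^s,W)$ is a planar Brownian motion on $[0,N]$ under
$\QQ^s$, where $dB_t^s = dB_t - I(t \ge s)\, \rho(Y_t)\, dt$. By
\eqref{key} the bracket in \eqref{X} equals
\begin{equation} \label{bracket}
I(t \ge s)\, \rho(X_t)\, dt + \alpha(X_t,Y_t)\, dB_t^s +
\beta(X_t,Y_t)\, dW_t
\end{equation}
and the last two terms form the differential of a $\QQ^s$-Brownian
motion. Thus under $\QQ^s$ \emph{both} $X$ and $Y$ solve \eqref{sde}
with switching time $s$. By (B) their laws on $[0,N]$ are those given
by $\PP_x^s$ and $\PP_y^s$.

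It follows that one formula gives the risk $R_x$ of a simple rule of
$X$ and the risk $R_y$ of a simple rule of $Y$. Taking $N \ge \tau$
and using the martingale property of $L^s$ and Tonelli's theorem, we
find that in either case the risk of $(\tau,d)$ equals
\begin{equation} \label{common}
\int_{[0,\infty]} \EE \big[ L_N^s\, \ell(s,\tau,d) \big]\, \nu(ds) =
\EE\, G_\tau(d)\, , \qquad
G_t(i) := \int_{[0,\infty]} L_t^s\, \ell(s,t,i)\, \nu(ds)\, .
\end{equation}
The variables $G_t(0)$, $G_t(1)$ and $G_t := G_t(0) \wedge G_t(1)$ are
non-negative and $\cF_t^Y$-measurable. From \eqref{common} we obtain
\begin{align} \label{lower}
&R_x(\tau,d) \ge \EE\, G_\tau \quad \text{for every simple rule
$(\tau,d)$ of $X$,} \\[3pt] \label{upper}
&V(\pi,y) \le \EE\, G_\tau \quad \text{for every simple stopping time
$\tau$ of $Y$,}
\end{align}
where for \eqref{upper} we choose $d = I(G_\tau(1) < G_\tau(0))$.

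\vspace{6pt}

3.\ \emph{Removal of randomisation}. Let $(\tau,d)$ be a simple rule
of $X$, and let $t_1 < \dots < t_m$ be the values of $\tau$. By (B)
the process $Y$ is Markov with respect to $(\cG_t)$ under $\PP$, so
$\cG_t$ and $\cF_\infty^Y$ are conditionally independent given
$\cF_t^Y$. Since $\{\tau \le t_k\} \in \cG_{t_k}$, we have
\begin{equation} \label{F}
F_k := \PP(\tau \le t_k\, \vert\, \cF_\infty^Y) =
\PP(\tau \le t_k\, \vert\, \cF_{t_k}^Y)\, .
\end{equation}
Choose $\cF_{t_k}^Y$-measurable versions with $0 =: F_0 \le F_1 \le
\dots \le F_m = 1$. For $u \in (0,1)$ put $\tau_u = t_k$ on $\{F_{k-1}
< u \le F_k\}$. Each $\tau_u$ is a simple stopping time of $Y$. Using
\eqref{lower}, conditioning on $\cF_\infty^Y$, and then using
\eqref{upper}, we get
\begin{equation} \label{end}
R_x(\tau,d) \ge \EE\, G_\tau = \sum_{k=1}^m \EE \big[ G_{t_k} (F_k -
F_{k-1}) \big] = \int_0^1 \EE\, G_{\tau_u}\, du \ge V(\pi,y)\, .
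\end{equation}
The infimum of the left-hand side over simple rules is $V(\pi,x)$, and
\eqref{goal} follows. \hfill $\square$

\vspace{16pt}

\textbf{Remark 3.} The particular forms \eqref{test} and
\eqref{detect} entered the proof of \eqref{goal} only through the
reduction to simple rules. The infimum of \eqref{risk} over simple
rules is thus monotone in $x$ for every prior $\nu$ and every
measurable loss $\ell \ge 0$. Since $\tau_u$ takes its values among
those of $\tau$, this remains true under a finite horizon. The state
space may also be any open interval that neither diffusion leaves in
finite time: one only replaces $(-n,n)$ by relatively compact
subintervals that exhaust it. This includes Bessel processes of
dimension at least two on $(0,\infty)$.

\end{document}
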